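# Perfectly packing trees of linear maximum degree into complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hobbs, Bourgeois and Kasiraj conjectured in 1987 that any trees of orders $2,\dots,N$ pack perfectly into $K_{N/2,N-1}$ when $N$ is even, and into $K_{(N-1)/2,N}$ when $N$ is odd. We prove this for all large $N$ and all trees of maximum degree at most $cN$, where $c>0$ is an absolute constant. It follows from a general theorem on perfect packings of trees into complete bipartite graphs.

## 1. Introduction

A family of graphs *packs* into a graph $H$ if $H$ contains edge-disjoint copies of its members. The packing is *perfect* if these copies cover $E(H)$.

Work on packing large trees has been driven by the conjectures of Ringel and Gyárfás. Ringel's conjecture is now known for large trees [17, 20]. Gyárfás's conjecture [10], that trees of orders $2,\dots,N$ always pack into $K_N$, remains open. For bounded degrees it was proved approximately by Böttcher, Hladký, Piguet and Taraz [5], and exactly, for large $N$, by Joos, Kim, Kühn and Osthus [15].

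Building on [3], Allen, Böttcher, Clemens and Taraz [2] obtained perfect packings for maximum degree $cN/\log N$, provided that many of the graphs have linearly many leaves. With Hladký and Piguet [1] they then proved Gyárfás's conjecture for large $N$ under this degree bound alone. With no degree bound, Janzer and Montgomery [14] packed the $\varepsilon N$ largest trees.

This paper concerns the bipartite counterpart of Gyárfás's conjecture.

**Conjecture 1** (Hobbs, Bourgeois and Kasiraj [12]). *Any trees of orders $2,\dots,N$ pack into $K_{N/2,N-1}$ if $N$ is even, and into $K_{(N-1)/2,N}$ if $N$ is odd.*

Both hosts have $\binom N2$ edges, so the packing must be perfect. Much less is known here than for $K_N$. Zaks and Liu [23] dealt with stars and paths. Yuster [22], improving on Caro and Roditty [6], packed the trees of order less than $0.79N$. Kim, Kühn, Osthus and Tyomkyn [18] proved an approximate version for bounded degrees, in which the $\alpha N$ smallest trees are omitted. The perfect packing theorems for quasirandom hosts in [1, 2, 15] do not apply to bipartite hosts. As far as we know, Conjecture 1 was open even for maximum degree three.

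### 1.1. Main result

**Theorem 2.** *There is $c>0$ such that, for all sufficiently large $N$, Conjecture 1 holds for all trees of maximum degree at most $cN$.*

The proof uses only the following features of the trees.

**Definition 3** ($(\delta,m,n)$-sequence). Let $0<\delta\le 1/10$ and $\delta n\le m\le n$. Trees $T_1,\dots,T_t$ with bipartitions $(X_i,Y_i)$, where $t\le n/\delta$, form a *$(\delta,m,n)$-sequence* if the following hold.

- **(T1)** $|X_i|\le m-s_i$ and $|Y_i|\le n-s_i$, where $s_i=\lfloor\delta\min\{i,\delta n\}\rfloor$.
- **(T2)** There is a set $I$ of at least $\delta n$ indices $i>\delta n$ with $\delta n\le v(T_i)\le m/20$.
- **(T3)** There are a set $\Lambda_A$ of at least $(1+\delta)m$ leaves in the classes $X_i$, and a set $\Lambda_B$ of at least $(1+\delta)n$ leaves in the classes $Y_i$. They come from trees with $i>\delta n$, $i\notin I$ and $v(T_i)\ge3$, and each tree supplies at most $1/\delta$ of them.

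**Theorem 4** (main result). *For every $\delta\in(0,1/10]$ there are $c>0$ and $n_0$ such that, for $n\ge n_0$, every $(\delta,m,n)$-sequence with maximum degree at most $cn$ and at most $mn$ edges in total packs into $K_{m,n}$.*

Condition (T3) asks for $O(n)$ leaves in total, whereas [2] uses $\Omega(n^2)$. Some condition of this kind is needed for parity: if $n$ is odd, a perfect packing puts a vertex of odd degree on each of the $m$ host vertices of degree $n$. The linear degree bound exploits the completeness of the host. A dense random graph need not contain a given spanning tree of maximum degree $Cn/\log n$ [19], so the degree bound in [1, 2] cannot be improved for quasirandom hosts.

Hollingsworth [13] conjectured that trees with $1,\dots,n$ vertices in each class pack into $K_{n,n}$; see also [7]. Theorem 4 gives the following.

**Corollary 5.** *For each $\alpha>0$ there is $c>0$ such that Hollingsworth's conjecture holds for large $n$ whenever all degrees are at most $cn$ and at least $\alpha n$ of the trees are not paths.*

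### 1.2. Proof outline

We reserve some leaves or some paths of degree-two vertices, and pack everything else. To do so we cut each tree into a small core, bounded pieces hanging from it, and a few connecting vertices. The vertices of very large degree are dealt out evenly among the host vertices, and the pieces are embedded by edge-colouring bipartite multigraphs. This avoids relying on concentration for the large degrees, which is what would cost a factor $\log n$.

If we reserved leaves, we orient the leftover so that each vertex has the right number of outgoing edges, and assign these edges to leaves. This strategy comes from [2] and has a precursor in [15]. We replace the random matchings of [2] by list edge-colouring.

If we reserved paths, we follow [1] in embedding their ends on fixed pairs of host vertices and in correcting parity with a few leaves. At that point [1] goes on to apply Keevash's design theorem [16]. We instead use long paths to make the leftover symmetric with respect to the pairs. A path of length two between paired vertices then behaves like a leaf. The doubling involved is in the spirit of Häggkvist's lemma [11], and our exchange arguments are of the kind introduced by Sauer and Spencer [21].

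### 1.3. Organisation

Section 2 collects tools. Section 3 reduces our results to a technical theorem, and Section 4 gives the set-up for its proof. The main lemmas are stated in Section 5, combined in Section 6, and proved in Sections 7–9. Section 10 discusses what remains open.

## 2. Preliminaries

### 2.1. Notation

The *sides* of $K_{m,n}$ are $A$ and $B$, with $|A|=m$ and $|B|=n$. Vertices of $X_i$ belong to side $A$, and those of $Y_i$ to side $B$. We write $M$ for the size of the side under discussion and $M'$ for the size of the other side. The *leftover* of a partial packing is the graph of unused edges. If tree vertices have weights, the *load* of a host vertex is the total weight embedded on it.

### 2.2. Probabilistic tools

We use Chebyshev's inequality, and Hoeffding's inequality for independent sums and hypergeometric variables. The next lemma is a special case of Freedman's inequality [8].

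**Lemma 6.** *Let $Y_1,Y_2,\dots\in[0,2n^{0.9}]$ be a finite adapted sequence whose conditional expectations always sum to $O(n)$. With probability at least $1-\exp(-n^{0.05})$, the sum $\sum Y_i$ differs from the sum of the conditional expectations by at most $n^{0.99}$.*

**Lemma 7.** *Suppose that events $E_x$ satisfy $\mathbb P(\bigcap_{x\in Q}E_x)\le\prod_{x\in Q}p_x$ for every $Q$. If $0\le w_x\le\Delta$ and $\sum w_xp_x\le\mu$, then for $a>0$,*
$$\mathbb P\Big(\sum w_x\mathbf 1_{E_x}\ge a\Big)\le(e\mu/a)^{a/\Delta}.$$

*Proof.* We may assume $a>\mu>0$. Choose $s$ with $e^{s\Delta}=a/\mu$. Expanding the product and using convexity,
$$\mathbb E\prod_x\big(1+(e^{sw_x}-1)\mathbf 1_{E_x}\big)\le\exp\big(\mu(e^{s\Delta}-1)/\Delta\big)\le e^{a/\Delta}.$$
Now apply Markov's inequality. ∎

### 2.3. Edge-colourings

We use the following strengthening of Galvin's theorem [9].

**Theorem 8** (Borodin, Kostochka and Woodall [4]). *If each edge $xy$ of a bipartite multigraph has a list of at least $\max\{\deg x,\deg y\}$ colours, then there is a proper edge-colouring from these lists.*

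**Lemma 9.** *Let $C$ be a set of colours and $J$ a bipartite multigraph of maximum degree at most $(1-\theta)|C|$. Suppose that each vertex forbids at most $\theta|C|/2$ colours, and let $f(v)$ count the vertices forbidding $v\in C$. Then $J$ has a proper edge-colouring which respects these restrictions and uses each $v\in C$ at least $e(J)/|C|-f(v)-\theta|V(J)|-1$ times.*

*Proof.* Theorem 8 gives a colouring respecting the restrictions. Choose one minimising the sum of the squares of the class sizes. Suppose that $v'$ is used at least $f(v)+f(v')+2$ more times than $v$. These two colours then form at least that many path components with an excess of $v'$. One of them has no vertex forbidding either colour, and switching it contradicts minimality. The bound follows by averaging over $v'$. ∎

### 2.4. Trees

By repeatedly deleting a lowest vertex whose subtree has more than $a$ vertices, one can delete at most $v(T)/a$ vertices from a tree $T$ so that all components have order at most $a$.

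**Lemma 10** (cutting lemma). *Let $n\ge L^2$, let $T$ be a tree of order at most $2n$, and let $S_0$ be a set of at most $n/L^2$ vertices. There are disjoint sets $S\supseteq S_0$ and $Z$ such that:*

1. *$|S|$ and the degree sum of $Z$ are $O(n/L)$, and all degrees outside $S$ are at most $L^2+1$;*
2. *each component of $T-S-Z$ has order at most $L^2$ and sends exactly one edge to $S$;*
3. *$Z$ can be ordered so that each of its vertices has at most two neighbours which are earlier or outside $Z$.*

We call $S$ the *core* and the components in (2) *pieces*. Each piece is rooted at its vertex adjacent to $S$.

*Proof.* Root $T$, and take at most $2n/L^2$ vertices whose deletion leaves components of order at most $L^2$. Add $S_0$ and the root, and close under lowest common ancestors. The resulting set $S$ has size $O(n/L^2)$. Each component $Q$ of $T-S$ sends one or two edges to $S$, and at most $|S|$ components send two.

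For each $Q$ of the latter kind, let $P$ be the path in $Q$ between the ends of these two edges. If $v(P)\le L$, add $P$ to $S$. Otherwise some $z\in V(P)$, together with the components of $Q-V(P)$ attached to it, makes up at most $|Q|/L$ vertices. Put these in $Z$, ordered by distance from $z$. Their degree sum is twice their number, so all three assertions hold. ∎

## 3. Main technical theorem

It is convenient to treat the degree bound asymptotically.

**Theorem 11.** *Fix $\delta$. Suppose that for infinitely many $n$ we are given $m=m(n)$ and a $(\delta,m,n)$-sequence with exactly $mn$ edges and maximum degree $\Delta=o(n)$. Then at least one of these sequences packs into its host $K_{m,n}$.*

*Proof of Theorem 4.* Otherwise there are counterexamples with $n\to\infty$ and $\Delta=o(n)$. Append at most $22n$ paths of length at most $m/20$ to bring the number of edges to $mn$. The resulting $(\delta/30,m,n)$-sequences contradict Theorem 11. ∎

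*Proof of Theorem 2.* Let the host be $K_{m,n}$ with $m=\lfloor N/2\rfloor$, and set $\delta=1/200$. List the trees by decreasing order and let $X_i$ be a smaller class. Then $|X_i|\le m-\lfloor(i-1)/2\rfloor$ and $|Y_i|\le n-(i-1)$, which gives (T1). The trees with order in $[0.01N,0.02N]$ give (T2).

A class $Y$ of a tree with bipartition $(X,Y)$ contains at least $|Y|-|X|+1$ leaves. From each tree with order in $(0.02N,0.98N]$ choose two leaves: one in each class if the classes have equal size, and two in the larger class otherwise. Of these $1.92N+O(1)$ leaves, at most $0.48N+O(1)$ lie in classes $X_i$.

Exchanging $X_i$ and $Y_i$ in all these trees of order at most $0.49N$ would preserve (T1) and raise that number above $0.7N$. Make the exchanges one at a time, stopping when the number is $0.6N+O(1)$. Then (T3) holds and Theorem 4 applies. ∎

*Proof of Corollary 5.* Set $\delta=\alpha/100$, list the trees by decreasing order, and let $I$ index those with order in $[\delta n,4\delta n]$. All but $3\delta n$ trees are eligible for (T3). Each supplies a leaf in each class. Each eligible tree which is not a path supplies a third leaf, on a side of our choice. Sharing these equally between the sides gives (T3). ∎

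## 4. Constants and set-up

From now on we work under the assumptions of Theorem 11, with $n$ large.

### 4.1. Constants

Set $p=\lceil100/\delta^2\rceil$ and $\kappa=\delta/(100p^2)$. We are in the *leaf case* if at least half of the trees indexed by $I$ have at least $\kappa n$ leaves, and in the *path case* otherwise.

Pass to a subsequence on which the case is fixed and on which, for every $d$, the number of vertices of degree $d$ divided by $n^2$ converges. The total degree is at most $2n^2$. Hence for each $\alpha>0$ there is $K(\alpha)\ge1$ such that, for every fixed $K'$ and all large $n$,
$$\sum_{x:\ K(\alpha)<\deg x\le K'}\deg x\le\alpha n^2.\tag{1}$$

Set $b=p^4$ in the leaf case and $b=p^2$ in the path case, and let $K_1=K(\delta\kappa/100)$. Choose
$$\frac1b,\frac1{K_1}\gg\lambda\gg\eta\gg\varepsilon\gg\frac1r,\frac1{K_2}\gg\frac1{K_3}\gg\gamma\gg\theta\gg\frac1L\gg\frac1q,$$
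where $K_2\ge K(\delta\varepsilon/10)$, $b\mid r$ and $pr\mid q$. In a term such as $O(\lambda n)$ or $O(n/L)$, the implied constant depends only on constants chosen before the one displayed.

### 4.2. The host graph

Each host vertex will get a *column* in $\mathbb Z_q$ and a *slice* in $\mathbb Z_q\times\{+,-\}$. These determine the following partitions of each side.

| Part | Determined by |
|---|---|
| *block* | column modulo $b$ |
| *group* | column modulo $r$ |
| *zone* | first coordinate of the slice modulo $p$ |
| *box* | group and zone |
| *cell* | column and slice |

We fix the boxes now, with sizes $M/(rp)+O(1)$ and at most one of odd size on each side. They are later divided into cells of size $M/(2q^2)+O(1)$. All but at most one vertex on each side will have a *twin*. Twins have the same column and *opposite* slices $(s,+)$ and $(s,-)$.

The *label* of an edge $uv$, with $u\in A$ and $v\in B$, is the column of $v$ minus the column of $u$. The *ring* $R$ consists of the edges with label $0$ or $1$ modulo $b$. It is a blow-up of a cycle of length $2b$ whose vertices are the blocks.

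### 4.3. Reserved vertices

Call $T_i$ *initial* if $i\le\gamma n$. In the path case, reserve the *parity leaves* $\Lambda_A\cup\Lambda_B$. Apply Lemma 10 to each non-initial tree. In the path case we first delete its parity leaves and put their neighbours in $S_0$.

We now choose disjoint sets $I_A,I_B\subseteq I$, and in the path case a third set $I_0\subseteq I$, each of size $\lfloor\delta n/7\rfloor$.

**Leaf case.** Call a leaf *usable* if it lies in a piece and its neighbour either is in the core, or is in the same piece and has degree at most $K_1$. By (1) and Lemma 10, at least $\delta n/3$ trees of $I$ have at least $\kappa n/2$ usable leaves.

Exchanging the classes of a tree of $I$ preserves (T1). So we may assume that each tree of $I_A$ has at least $\kappa n/4$ usable leaves with neighbours on side $A$, and similarly for $I_B$. From each of the two families reserve $\lfloor(1/b+\eta/2)mn\rfloor$ such leaves, shared as equally as possible among its trees.

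**Path case.** Choose all three families from the trees with fewer than $\kappa n$ leaves. In such a tree, the degree-two vertices outside $S\cup Z$ cover all but $3\kappa n$ vertices and form at most $3\kappa n$ paths. We can therefore choose among them the following vertex-disjoint *reserved paths*:

- in each tree of $I_0$, exactly $\lfloor\lambda n\rfloor$ *long paths* of length $\ell=4b+4$, with ends on side $A$;
- in each tree of $I_A$ and $I_B$, a common number of *short paths* of length two, with ends on side $A$ and $B$ respectively.

We choose the common number so that the reserved paths have $(2/b+\eta)mn+O(n)$ edges in total, and we reserve their interior vertices.

In both cases $(2/b+\eta)mn+O(n)$ edges meet reserved vertices. Each tree of $I_A\cup I_B$ has at most $8m/(\delta b)$ reserved vertices.

A *node* is a host vertex in the leaf case, and a twin pair in the path case. Once the unreserved vertices are embedded, the *demand* of a tree of $I_A\cup I_B$ at a node is the number of its reserved leaves whose neighbour is on that node, or of its short paths whose ends form that node.

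## 5. Main lemmas

**Lemma 12** (almost perfect packing lemma). *We can choose the cells and twins, a home zone on each side for every $T_i$ with $i>\delta n$, and a side-respecting packing of the trees without their reserved vertices, so that the following hold. Here $H$ is the leftover.*

- **(P1)** *Each vertex lies in at most $\theta n$ edges of $R-H$. A vertex belonging to a node lies in at most $2\eta n$ edges of $H-R$. Any other vertex has degree at most $5n/b$ in $H$.*
- **(P2)** *A tree with home zone $j$ on a side avoids zones $j,j+1,j+2$ of that side.*
- **(P3)** *At every node, the trees with any given home zone on the other side have total demand $M'/(bp)+O(\lambda n)$. Each tree has total demand at most $m/(2bp)$ in each block.*
- **(P4)** *For $u\le\sqrt\lambda\,n$, any $u$ trees have total demand at most $um/(2bp)$ on any $u$ nodes.*

*In the path case we also have the following.*

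- **(P5)** *The ends of each reserved path are twins. Each twin pair in $A$ carries $\Theta(\lambda n)$ long paths.*
- **(P6)** *The twin pairs met by a tree of $I_0$ cover at most $1/15$ of each block. Any $j\le5b$ host vertices are simultaneously avoided by at least $2^{-j}|I_0|$ trees of $I_0$.*
- **(P7)** *For each block of $B$ and zone of $A$, there are $|\Lambda_A|/(bp)+o(n)$ leaves in $\Lambda_A$ whose neighbour is in that block and whose tree has that home zone. The same holds with $A$ and $B$ exchanged. If $\pi(v)$ counts the parity leaves whose neighbour is on $v$, then $\sum_v\pi(v)^2\le n/\gamma$.*

The next two lemmas concern only the path case. A *fork* is a path of length two whose ends are twins. A *square* is the $K_{2,2}$ between two twin pairs in adjacent blocks of $R$. A square splits into two forks, and we may choose which of its two pairs provides their ends.

**Lemma 13** (parity lemma). *The parity leaves can be embedded, using $O(\sqrt n)$ edges at each vertex, so that the leftover degree of each vertex has the same parity as the number of reserved paths ending there.*

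**Lemma 14** (fork lemma). *The long paths can then be embedded so that the leftover decomposes into squares and further forks, called loose. Each twin pair misses $O(\lambda n)$ of its squares, and each vertex lies in $O(\lambda n)$ loose forks.*

An *arc* has a node as its *tail* and a host vertex as its *head*. In the leaf case it is an oriented edge. In the path case it is a fork, with its ends as tail and its centre as head. An arc is *standard* if it goes from block $j$ of $A$ to block $j$ of $B$, or from block $j$ of $B$ to block $j-1$ of $A$.

**Lemma 15** (orientation lemma). *The leftover, taken after Lemma 14 in the path case, decomposes into arcs so that the number of arcs leaving each node equals the total demand there. Each node misses $O(\lambda n)$ of its standard arcs. Each tail and each head belongs to $O(\lambda n)$ non-standard arcs.*

**Lemma 16** (matching lemma). *These arcs can be distributed among the trees of $I_A\cup I_B$ so that each tree receives exactly its demand at each node, and the heads of its arcs are distinct vertices which it does not yet use.*

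## 6. Proof of the main technical theorem

Apply Lemma 12. In the path case, embed the parity leaves by Lemma 13 and the long paths by Lemma 14. Only the reserved vertices of the trees of $I_A\cup I_B$ now remain.

Apply Lemmas 15 and 16, and embed each remaining vertex on the head of an arc which its tree received at the corresponding node. Each tree is embedded injectively, and the arcs are edge-disjoint. This proves Theorem 11. ∎

## 7. Proofs of the parity and fork lemmas

*Proof of Lemma 13.* Call $v$ *wrong* if $\deg_H(v)-\pi(v)$ and the number of reserved paths ending at $v$ have different parities. We must put an odd number of parity leaves on exactly the wrong vertices. We treat side $A$; side $B$ is then treated in the same way.

The number of edges of $H$ equals the number of edges still to be embedded. Summing degrees over $A$ therefore shows that the number of wrong vertices in $A$ has the parity of $|\Lambda_A|$.

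A *region* is the intersection of a block and a zone. The neighbour of a leaf is joined in $R$ to two consecutive blocks. Assign the leaf to the region given by the first of these blocks and its home zone. By (P2) we could equally assign it to the next block or the next zone. Go through the regions in lexicographic order, passing at most one leaf from each to a later region, so that in every region the numbers of leaves and wrong vertices have equal parity.

By (P7), each region has more leaves than vertices. Create as many *slots* as there are leaves, with $O(1)$ slots at each vertex and an odd number at exactly the wrong vertices.

In each region match leaves to slots, minimising the number of conflicts. A conflict is a leaf whose edge is not in the leftover, or two leaves on one vertex which belong to the same tree or have their neighbours on the same vertex.

Suppose that a leaf $x$ is in a conflict. Since $\pi(v)=O(\sqrt n)$ for all $v$, property (P1) shows that only $O(\theta n)$ slots are unsuitable for $x$. By (P1), (P7) and Cauchy–Schwarz, only $O(\sqrt\theta\,n)$ leaves are unsuitable for the slot of $x$. So we can exchange $x$ with another leaf of its region, leaving neither in a conflict. This contradicts minimality. ∎

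*Proof of Lemma 14.* A square is *intact* if its edges are unused and we have not yet *opened* it. Initially each twin pair lies in $O(\theta n)$ squares which are not intact. We take all auxiliary edges and forks by opening distinct intact squares.

Each construction below selects boundedly many new twin pairs, or a vertex from each, one at a time. The block is prescribed, at most half of it is forbidden, and the pair must form intact squares with at most two earlier pairs. We always select an admissible pair lying in the fewest opened squares.

While each pair lies in at most $\sqrt\lambda\,n$ non-intact squares, at least a third of the block is admissible. Consequently:

> $(*)$ If $s$ squares have been opened, the selected pair lies in $O(s/n)$ of them.

The bounds below show that the proviso always holds. Note also that any two blocks are joined in the cycle by walks of every length at least $b$ which has the right parity.

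**Step 1: vertices without twins.** These have even degree. Pairing up the edges at each of them gives at most $5n/b$ paths of length at most three whose ends have twins. By (P6) we can choose distinct trees of $I_0$ for these paths, each avoiding its path.

For each such path, choose a long path of its tree whose end pair lies in the fewest opened squares. Embed it through the given path, using two connections of length at least $2b$ which avoid the tree and each other. This opens $O(n)$ squares, and $O(1)$ at each pair.

**Step 2: an Eulerian graph.** Let $F$ consist of the leftover edges outside intact squares. By (P1), $\Delta(F)=O(\eta n)$. Twins have $F$-degrees of equal parity, namely that of the number of remaining reserved paths at their pair. For each odd pair, add to $F$ a fork with these ends. Now all degrees in $F$ are even. From here on, the unused fork of each square we open is declared loose.

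Let $g$ and $h$ be the numbers of long and short paths remaining. The leftover has $\ell g+2h$ edges and $4\mid\ell$, so originally $e(F)\equiv2h\pmod4$. The number of odd pairs has the parity of $g+h$. Thus now
$$e(F)/2\equiv g\pmod2.\tag{2}$$

**Step 3: short cycles.** A *double path* alternates between vertices of $B$ and twin pairs of $A$, with consecutive terms joined by a fork. Choosing one vertex from each pair splits it into two edge-disjoint paths, its *strands*.

Decompose $F$ into cycles. Consider one with $B$-vertices $y_0,\dots,y_{j-1}$ in cyclic order. For each $1\le i<j/2$, add a double path of length $2b$ from $y_i$ to $y_{j-i}$. View these as non-crossing chords, and give one strand of each to each adjacent face. We select the vertices of a chord to avoid the other vertices of its two faces. Every face then becomes a cycle of length at most $4b+4$.

Each chord adds $4b$ edges to $F$, so (2) still holds. We have opened $O(\eta n^2)$ squares. By $(*)$, each pair lies in $O(\eta n)$ of them, and $\Delta(F)=O(\eta n)$.

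**Step 4: covering the cycles.** Let $Q=y_1a_1y_2a_2\cdots y_ja_j$ be a cycle, with $y_i\in B$. Suppose that $j$ unembedded long paths share the end pair $\{w,\bar w\}$ and that their trees avoid $Q$. These trees are necessarily distinct.

Join each $y_i$ to $\{w,\bar w\}$ by a double path of length $2b+1$. Embed the $i$th long path along the strand from $w$ to $y_i$, then along $y_ia_iy_{i+1}$, and then along the strand from $y_{i+1}$ to $\bar w$, with indices modulo $j$. Its length is $2(2b+1)+2=\ell$. We select the new vertices of each double path to avoid $Q$, the other double paths, and the two trees using it. This covers exactly $Q$ and the double paths.

Apply this to the cycles from Step 3 in turn. Only $O(\eta n^2)$ long paths are used, and by $(*)$ each vertex is interior to $O(\eta n)$ of them. So by (P6), at least $2^{-5b-1}|I_0|$ trees of $I_0$ still avoid the current cycle. They have $\Omega(\lambda n^2)$ unembedded long paths. Hence some pair carries at least $j+3$ of these, and we use $j$ of them.

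**Step 5: the remaining long paths.** Each twin pair in $A$ still carries at least three long paths, and by (2) their total number is even.

Match up the pairs carrying an odd number. For two matched pairs, choose three long paths at each. Select a closed double path of length six avoiding these six trees. Its strands are two $6$-cycles, which we cover as in Step 4, one from each pair.

Finally, take the remaining long paths two at a time at each pair. Select a $4$-cycle made of two forks and avoiding both trees, and cover it as in Step 4.

Each tree gains $O(\lambda n)$ vertices overall. So by (P6) we never forbid more than half of a block. We open $O(\lambda n^2)$ squares in total, and by $(*)$ and (P5), $O(\lambda n)$ at each pair. The leftover consists of the intact squares and the loose forks. ∎

## 8. Proofs of the orientation and matching lemmas

*Proof of Lemma 15.* A *link* is an edge of $H\cap R$ in the leaf case, and a remaining square in the path case. Directing a link away from one of its nodes makes it one arc, respectively two arcs, with that tail. Direct all links so that their arcs are standard. The loose forks are already arcs. In the leaf case, direct the edges of $H-R$ from $A$ to $B$.

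The *excess* of a node is the number of arcs leaving it minus its total demand. By (P1), (P3) and Lemma 14, each excess is $O(\lambda n)$ in absolute value. The excesses sum to zero, by counting edges. In the path case they are even, because embedding long paths preserves the parity condition of Lemma 13.

While some excess is non-zero, reverse a directed path of previously unreversed links from a node of positive excess to one of negative excess. The blocks form a directed cycle, so the path can have length between $2$ and $2b+1$. Choose each interior node to lie on as few reversed links as possible.

There are $O(\lambda n^2)$ steps. As in $(*)$, each node lies on $O(\lambda n)$ reversed links throughout, so the choices are always possible. At the end all excesses vanish. ∎

*Proof of Lemma 16.* Consider the tails on one side, and set $W=M'/(bp)$. Home zones refer to the other side.

We first assign the non-standard arcs, one head at a time. If the head lies in zone $j$, we give its arcs to distinct trees with home zone $j$. There are at most $\sqrt\lambda\,n$ tails. By (P3), at each of them these trees still have demand at least $3W/4$. By (P4), any $u$ of the tails therefore have remaining demand from at least $u$ such trees. Hall's theorem gives the assignment.

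Now fix a node. Let $a_j$ be its remaining demand from trees with home zone $j$, and let $h_j$ count its standard arcs into zone $j$. Both are $W+O(\lambda n)$, and $\sum a_j=\sum h_j$. Hence the equations
$$x_0=\lfloor W/2\rfloor,\qquad x_j+(a_{j-1}-x_{j-1})=h_{j+1}\quad(j\in\mathbb Z_p)$$
have an integer solution. It satisfies $x_j=W/2+O(\lambda n)$, so $0\le x_j\le a_j$. Of the $a_j$ units of demand, allocate $x_j$ to zone $j+1$ and the rest to zone $j+2$.

For each block of tails and zone of heads, form the bipartite multigraph between trees and nodes with one edge per allocated unit. The list of an edge consists of the heads, in that zone, of the standard arcs leaving its node. Its size equals the degree of the node. By (P3) this is at least the degree of the tree.

Theorem 8 now assigns all the standard arcs. Different multigraphs have disjoint sets of heads, and a tree receives no standard arc into its home zone. So its heads are distinct, and by (P2) it does not yet use them. ∎

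## 9. Proof of the almost perfect packing lemma

### 9.1. A random plan

The *type* of a piece is its isomorphism class as a rooted tree, where we also record the side of its root, its reserved vertices, and each vertex's number of neighbours in $Z$. Identify each piece with a fixed model of its type. The *role* of an unreserved vertex is the corresponding vertex of the model. There are at most $k=k(L)$ roles. Let $n_i(\rho)$ count the vertices of $T_i$ with role $\rho$.

Each reserved path lies in a piece, and its *upper* end is an ancestor of its *lower* end. Apart from lower ends, every unreserved vertex of a piece has an unreserved parent, where the parent of a root is its neighbour in the core. Divide these vertices into at most $2L^2$ *layers* according to their side and their distance from the core. Let $E_\nu$ be the size of layer $\nu$, summed over all trees.

Independently for each non-initial tree and each side, make the following choices.

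1. If $i>\delta n$, choose a uniformly random home zone. Exclude it and the next two zones from the choices below.
2. Give the roles disjoint random sets $\Sigma_i(\rho)$ of slices. An ordinary role gets $\lceil qn_i(\rho)/((1-2\theta)M)\rceil$ pairs of opposite slices. The two end roles of a reserved path together get $\lceil2qn_i(\rho)/((1-2\theta)M)\rceil$ pairs, and a fair coin decides which takes the sign $+$ and which the sign $-$.
3. Assign each core vertex independently to a uniformly random box.

In step 2 the pairs are chosen uniformly, and we say that a role *owns* its slices. By (T1) there is room for them, and at least $\gamma^2q$ non-excluded slices remain *spare*. The *filling ratio*
$$\varphi_i(\rho)=\frac{2qn_i(\rho)}{M|\Sigma_i(\rho)|}$$
of a non-empty role is at most $1-2\theta$.

In step 3 we condition on the following event. The reserved leaves with parent in the core, and the roots of each role, have their parents divided equally among the permitted boxes, up to $o(n)$. Since $\sum_{x\in T_i}(\deg x)^2=o(n^2)$, Chebyshev's inequality shows that this has probability $1-o(1)$.

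On each side we track the following *weights* of unreserved vertices $x$ in cores and pieces.

- **(W1)** The number of unreserved neighbours of $x$.
- **(W2)** For $x\in S$, one plus its number of neighbours in $S\cup Z$; otherwise, its number of neighbours in $Z$.
- **(W3)** For each $j$, the number of reserved neighbours of $x$ if its tree belongs to $I_A\cup I_B$ and has home zone $j$ on the other side, and zero otherwise.
- **(W4)** The number of long paths ending at $x$.
- **(W5)** For each slice $\sigma$ of the other side, and only for $x\in S$, the sum of $\mathbf 1[\sigma\in\Sigma_i(\rho)]/|\Sigma_i(\rho)|$ over the unreserved roots adjacent to $x$, where $\rho$ is the role of the root.

Each weight is at most $2\deg x$, and the total of (W2) is $O(n^2/L)$.

A role owns a given slice with probability $|\Sigma_i(\rho)|/(2q)$, and the two sides are independent. Applying Hoeffding's inequality over the trees to boundedly many sums, we may fix a plan with the following properties.

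- **(F1)** Each box receives a $1/(rp)$ share of each core weight on its side, up to $o(n^2)$. The totals of (W3) for different $j$ agree up to $o(n^2)$. The total of (W5) is $E_\nu/(2q)+o(n^2)$, where $\nu$ is the layer of those roots.
- **(F2)** Define the *nominal load* of a slice by summing the weights of the roles which own it, over all trees. A weight with total $w$ on the pieces has nominal load $(1\pm3\theta)w/M\pm n/\sqrt q$. This also holds for the weight $\deg x\cdot\mathbf 1[\deg x>K_2]$.
- **(F3)** For each slice, the sum of $1-\varphi_i(\rho)$ over its owners is $O(\theta n)$.
- **(F4)** Let $\nu$ be a layer of non-roots whose parents lie on a side of size $M$. For slices $\sigma$ on that side and $\sigma'$ on the other,
$$\sum_i\sum_{\rho'\in\nu}\frac{\mathbf 1[\sigma\in\Sigma_i(\rho)]\,\mathbf 1[\sigma'\in\Sigma_i(\rho')]}{|\Sigma_i(\rho')|}\le\frac1{2q}\Big(\frac{E_\nu}{(1-2\theta)M}+\frac{tk}q\Big)+o(n),$$
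where $\rho$ is the parent role of $\rho'$, and empty roles are omitted.
- **(F5)** In the path case, the counts in (P7) hold. Also, for any $j\le5b$ slices, at least $0.8^j|I_0|$ trees of $I_0$ own none of them.

For (F3), the expectation is at most $t(3\theta+k/q)$. For (F5), a tree of $I_0$ uses at most $q/19$ pairs of slices on each side, so it avoids $j$ given slices with probability at least $0.9^j$.

### 9.2. The hubs

Root each non-initial tree. Call its core vertices of degree at least $n^{0.9}$ *hubs*, and repeatedly make a hub of any core vertex with two hub children. Each addition merges components of the forest of hubs. So each tree has $O(n^{0.1})$ hubs.

Consider the hubs assigned to a box $V$, and regard their weights as vectors. Split them into families within which the normalised vectors differ by $o(1)$. The number of families can grow so slowly that it is at most $n^{0.1}$ and $o(n/\Delta)$. Sort each family by norm and cut it into *rounds* of $|V|$ hubs, padding the last round with dummies.

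We map each round bijectively to $V$. Whichever bijections are used, the norms which two vertices receive from one family have sums differing by $O(\Delta)$. Thus the hub loads are equal throughout $V$, up to $o(n)$. Each vertex receives $O(n^{0.1})$ hubs and lies in $O(n^{0.2})$ edges between hubs.

A *conflict* consists of two hubs of one tree on the same vertex, or of hub edges of different trees on the same host edge. For any hub $x$, all but $O(n^{0.4})$ members $x'$ of its round have the property that after exchanging $x$ and $x'$, neither is involved in a conflict. Hence conflict-free assignments exist. Choose one uniformly at random.

Write $V(x)$ for the box of $x$. For every set $Q$ of hubs and every set $U$ of host vertices,
$$\mathbb P(Q\text{ is mapped into }U)\le\prod_{x\in Q}\frac{3|U\cap V(x)|}{|V(x)|}.\tag{3}$$
To see this, discard the hubs whose factor is at least one, and reveal the others successively. If those revealed so far lie in $U$, they make up at most a third of the round of the next hub $x$. Every assignment with $x$ on a given vertex $v$ then yields, by exchanges, at least $|V(x)|/2$ conflict-free assignments with the same revealed positions. Each of these determines the original assignment. So the conditional probability that $x$ is on $v$ is at most $2/|V(x)|$.

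### 9.3. The initial trees

**Claim 17.** *The initial trees can be packed, avoiding the edges between hubs, so that they use $O(\gamma n)$ edges at each vertex, of which only $o(n)$ have label different from $2$ modulo $r$.*

*Proof.* Pair group $j$ of $A$ with group $j+2$ of $B$. We embed the trees in order. Let $G$ be the graph of edges used before $T_i$, including those between hubs, and set $\tau=\lfloor\delta i/r\rfloor$.

Delete $O(\sqrt{n/\Delta})$ vertices from $T_i$, leaving components of order at most $\sqrt{n\Delta}$. The deleted vertices meet $o(n)$ edges. Assign each component and each deleted vertex to a random pair of groups. By Chebyshev's inequality, there is an assignment dividing both classes of $T_i$ equally among the groups, up to $o(n)$.

By (T1), we can move $o(n)$ vertices of degree at most $K_3$ so that every group has room for $\tau$ vertices more than it is assigned. Call an edge *exceptional* if it does not join paired groups. The tree has $o(n)$ exceptional edges.

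Call a vertex *pinned* if it has degree above $K_3$ or meets an exceptional edge. There are at most $5n/K_3$ pinned vertices. Embed them with parents before children, each uniformly among the vertices of its group which satisfy these conditions:

- the vertex is not yet used by $T_i$;
- it is not joined in $G$ to the image of a pinned parent;
- its degree in $G$ and its number of exceptional edges in $G$ are each at most five times their average over the group.

At least half of the group qualifies. The last condition maintains the degree bounds of the claim, since an unpinned vertex adds at most $K_3$ edges, none exceptional.

Call a host vertex $v$ *bad* if the pinned vertices embedded in $N_G(v)$ have degree sum more than $m/(10r)$. By Lemma 7, this has probability at most
$$\big(C\deg_G(v)/n\big)^{m/(10r\Delta)}\le\big(\deg_G(v)/n\big)^2,$$
where $C=C(\delta,r)$. Summing over $v$ gives $o(1)+O(\gamma)(i-1)<\delta i/r$. Fix an outcome with at most $\tau$ bad vertices.

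Map the unpinned vertices injectively to the remaining non-bad vertices of their groups, minimising the number of tree edges which fall in $G$. Suppose there is such an edge. It has an unpinned end $x$, say on $v$. Choose $v'$ in the same group such that:

- $v'$ is not bad and carries no pinned vertex;
- $v'$ is not joined in $G$ to the image of any neighbour of $x$;
- the occupant of $v'$, if there is one, has no neighbour embedded in $N_G(v)$.

As $v$ is not bad, this excludes at most $m/(10r)+5n/K_3+O(\gamma n)$ vertices, which is less than the whole group. Exchanging the occupants of $v$ and $v'$ contradicts minimality. ∎

### 9.4. The rest of the cores

Embed the remaining core vertices tree by tree, with parents before children. Each has at most two embedded neighbours. Choose its image uniformly among the vertices of its box which are unused by its tree and joined by unused edges to the images of those neighbours.

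We stop before a tree if some host vertex lies in more than $\gamma n$ core edges. Until then, a $1-O(\gamma)$ proportion of each box is admissible at every step. In particular, (3) extends to all core vertices.

For any non-negative function $f$ on core vertices, (3) gives
$$\mathbb E\sum_v\Big(\sum_{x\text{ on }v}f(x)\Big)^2\le\sum_xf(x)^2+\frac Cn\Big(\sum_xf(x)\Big)^2,\tag{4}$$
where $C=C(\delta,r)$. Let $h(v)$ be the degree sum of the non-hub core neighbours of the hubs on $v$. A non-hub has at most two hub neighbours, so each tree contributes $O(n)$ to $\sum_vh(v)$. By (4) and Markov's inequality, with probability at least $1/2$ we have
$$\sum_vh(v)^2\le C'n^3\quad\text{and}\quad\sum_v\pi(v)^2\le C'n,\tag{5}$$
where $C'=C'(\delta,r)$. Together with (F5), this gives (P7).

Fix a weight and a vertex $v$ in a box $V$, and let $w$ be the total weight of the non-hubs assigned to $V$. Let $Y_i\le2n^{0.9}$ be the non-hub weight which $T_i$ puts on $v$. The conditional expectations of the $Y_i$ sum to at most $(1+O(\gamma))w/|V|$. Lemma 6, applied to (W2), shows that with probability $1-o(1)$ the process never stops.

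For a lower bound, note that $v$ can be inadmissible for $x\in T_i$ only in the following three ways.

1. A hub of $T_i$ is on $v$. The total weight of such vertices $x$ is $O(n^{1.1})$.
2. A hub neighbour of $x$ is joined to $v$ by a previously used edge. There are $O(\gamma n)$ such edges. By (5) and Cauchy–Schwarz, the total weight of such $x$ is $O(\sqrt\gamma\,n^2)$.
3. An earlier non-hub of $T_i$ is put on $v$, or a non-hub parent of $x$ is put on a vertex joined to $v$ by a previously used edge. Given the history before $T_i$, this has probability $O(\gamma)$.

So, when (5) holds and the process does not stop, the conditional expectations sum to at least $w/|V|-O(\sqrt\gamma\,n)$. Now apply Lemma 6, add the hub loads, and use (F1). With probability at least $1/2-o(1)$, property (5) holds and every weight, with average core load $a$ on its side, satisfies
$$a-\varepsilon n\le\text{core load of }v\le(1+\varepsilon)a+o(n)\quad\text{for all }v.\tag{6}$$

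We also secure (P4) now. Vertices in pieces will contribute at most $K_1u^2\le um/(4bp)$ to the demand of $u$ trees on $u$ nodes. Core vertices contribute only in the leaf case.

For their contribution, fix the trees and nodes. The even division among boxes in the plan lets us apply Lemma 7 to (3) with $\mu=4u^2/\delta$. The probability of exceeding $um/(4bp)$ is therefore at most $(Cu/n)^{u\omega}$, where $C=C(\delta,b)$ and $\omega=m/(4bp\Delta)\to\infty$. There are at most $(Cn/u)^{2u}$ choices of trees and nodes, and $Cu/n\le1/2$. The union bound over these choices and over $u$ gives $o(1)$.

Fix an outcome with all these properties. Let $G^*$ consist of the used edges whose label is not $2$ modulo $r$. By Claim 17 and (6), $\Delta(G^*)=O(n/L)$. Each host vertex also carries $O(n/L)$ core vertices.

Divide the boxes into cells at random, and pair up twins. By Hoeffding's inequality we can ensure that every $G^*$-neighbourhood, and the image of every core, meets every cell $C$ in at most $\theta|C|/5$ vertices.

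### 9.5. The pieces

Choose a set $D_0\subseteq\mathbb Z_r$ of size at most $\varepsilon r$ with $D_0-D_0=\mathbb Z_r$, avoiding the residue $2$ and the labels of $R$. A random subset of the permitted residues, of density $\varepsilon/2$, has these properties with positive probability.

From the labels which remain, give the layers disjoint sets $D_\nu\subseteq\mathbb Z_q$ with
$$|D_\nu|\ge(1+\eta/2)\frac{qE_\nu}{mn}+\sqrt q.\tag{7}$$
For the two layers of roots we use unions of residue classes modulo $r$. Since $\sum_\nu E_\nu\le(1-2/b-\eta)mn+O(n)$, this needs at most $(1-2/b-\eta/2+3/r)q$ labels. At least $(1-2/b-1/r-\varepsilon)q$ are available.

We embed the layers by increasing distance from the core, putting each lower end on the twin of its upper end. We maintain that every embedded role has $n_i(\rho)/q+o(n)$ vertices in each column.

For each vertex of layer $\nu$, independently choose a uniformly random label in $D_\nu$ and a uniformly random slice owned by its role. Together with the image of its parent, these determine a cell. For each cell $C$, form a bipartite multigraph $J_{\nu,C}$ between trees and host vertices. It has one edge for each vertex choosing $C$, joining its tree to the image of its parent.

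The parents of each role are divided evenly among the columns, or among the groups in the case of roots. By Hoeffding's inequality, we may therefore assume that a tree whose role $\rho$ in this layer owns the slice of $C$ has degree
$$\varphi_i(\rho)|C|+o(n)\le(1-\theta)|C|.\tag{8}$$
This also maintains the even division among columns.

We may likewise assume that each host vertex has degree within $o(n)$ of its expectation. For roots, by (F1) and (6) applied to (W5), this expectation is at most
$$(1+\varepsilon)\frac{qE_\nu}{mn}\cdot\frac{|C|}{|D_\nu|}+o(n).$$
For other layers, (F4) bounds it by
$$\Big(\frac{qE_\nu}{(1-2\theta)mn}+\frac k{\delta^2}\Big)\frac{|C|}{|D_\nu|}+o(n).$$
By (7), all these degrees are at most $(1-\theta)|C|$.

Apply Lemma 9 to $J_{\nu,C}$ with colour set $C$. A host vertex forbids its $G^*$-neighbours. A tree forbids the image of its core. For an upper-end role, it also forbids the twins of that image and any vertex without a twin. Embed each vertex on the colour of its edge.

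Properness at the trees makes the embeddings injective. Properness at the host vertices, together with the disjointness of the label sets, makes them edge-disjoint.

We next estimate the loads. Fix $v\in C$ which belongs to a node, and sum the bound of Lemma 9 over the layers. Each tree and each host vertex occurs in at most one $J_{\nu,C}$. The numbers $f(v)$ sum to $O(n/L)$. So by (8) and (F3), all but $O(\theta n)$ owners of the slice of $v$ actually use $v$. For lower-end roles, this follows by considering the twin of $v$.

Missing roles of degree at most $K_2$ reduce a load by $O(\theta n)$. By (1) and (F2), all roles of higher degree contribute at most $\varepsilon n/2$ to a nominal load. Together with (6), this shows that for each of (W1), (W3) and (W4),
$$\text{the load of }v\text{ is its average over the side, up to }O(\varepsilon n).\tag{9}$$
In the path case, a vertex without a twin additionally misses the ends of reserved paths. By (F2), this reduces its (W1)-load by at most $2n/b$.

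### 9.6. The connecting vertices

Finally, embed the sets $Z$ in the order given by Lemma 10. Each vertex has at most two embedded neighbours. As $D_0-D_0=\mathbb Z_r$, some group is joined to both by labels in $D_0$. The spare slices of the tree contain at least $\gamma^2m/(3r)$ vertices of that group. Among the admissible ones, choose one on which the vertices of the sets $Z$ have the least total degree so far.

The sets $Z$ have total degree $O(n^2/L)$. So while at least half of these candidates are admissible, each host vertex receives total degree $O(n/L)$ from them. By (6) and (F2) applied to (W2), it then lies in $O(n/L)$ used edges with labels in $D_0$. Each tree also uses only $O(n/L)$ vertices of its spare slices. Hence at least half of the candidates are always admissible, and the embedding succeeds.

It remains to check the properties in Lemma 12. We have already obtained (P4) and (P7), and (P2) holds by construction.

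The only used edges of $R$ belong to $G^*$. The total of (W1) on each side is $(1-2/b-\eta)mn+O(\gamma n^2)$. So (9), and the remark following it, give (P1).

The first part of (P3) follows from (9) and (F1). The demand of each tree is divided evenly among the blocks, so in each block it is at most
$$8m/(\delta b^2)+o(n)\le m/(2bp).$$
Property (P5) follows from the placement of the lower ends and from (9) for (W4).

Lastly, a tree of $I_0$ owns at most $q/19$ pairs of slices on each side and has $O(n/L)$ vertices in $S\cup Z$. Each host vertex carries $O(n/L)$ vertices from the sets $S\cup Z$. Together with (F5), this gives (P6). ∎

## 10. Concluding remarks

We have not proved Conjecture 1 without a degree bound, and our even distribution of the trees cannot work in that generality.

To see this, let $N=2h$ and $u<h$. Suppose that the $u$ largest trees are stars and the next $u$ are paths. The centres of the stars are distinct vertices of the smaller side, and $\binom u2$ edges at them remain. For $u\le j<2u$, the path with $N-1-j$ edges has at most $2(h-u)$ edges at the other vertices of that side. So it uses at least $2u-1-j$ of the remaining edges at the centres. These numbers sum to $\binom u2$. All the other trees are therefore confined to $h-u$ vertices of the smaller side, even if $h-u$ is bounded.

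The exception for paths in Corollary 5 comes only from the slack in (T3). When $n$ is odd and all the trees are paths, every host vertex must receive exactly one leaf. Removing the exception would require controlling parity already while the initial trees are embedded.
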